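\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathfrak{D}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Tr}{Tr}

\title{Unramified Covers of a General Curve\\ Are Not Solvable by Radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zariski proved that a very general curve of genus $g\ge 7$ has no map to the line with solvable Galois group, and asked whether passing to a finite cover can change this. We show that it cannot for unramified covers, in the optimal range $g\ge 7$, nor for covers with fewer than $g^2/36-2g+2$ branch points. No restriction is placed on the degree of the cover or on the nesting of the radicals. We also show that curves with an unramified cover solvable by radicals and equations of degree at most $w$ depend on at most $2g+2w-5$ moduli, which is best possible.
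\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Abel--Ruffini theorem has a classical counterpart for equations in two unknowns. Answering a question of Enriques, Zariski~\cite{zariski} showed that if $F(x,y)=0$ is a very general curve of genus $g\ge 7$, then there is no rational function $t$ of $x$ and $y$ in terms of which both $x$ and $y$ can be written by radicals. The bound is sharp, since every curve of genus at most $6$ has a map to $\PP^1$ of degree at most $4$.

In the same note, Zariski pointed out that the parameter $t$ could be allowed to be an \emph{algebraic} function on the curve $C$. Geometrically, one then asks for a finite cover $f:X\to C$ and a map $\pi:X\to\PP^1$ with solvable Galois group. He thought it unlikely that such a pair exists for every $C$, and left this as a problem; see the account in~\cite{ps}. His own proof, a count of branch points, does not extend. The number of branch points available to $\pi$ grows with $\deg f$, and $X$ may have maps to many curves of positive genus.

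This paper settles Zariski's problem for unramified covers, and for all covers whose ramification is small compared with $g^2\deg f$. Both results come from an inequality for curves with several distinct maps to $C$, which we apply to Galois closures.

Section~\ref{sec:tools} collects what we need about covers, primitive groups and first-order deformations. For $w\ge4$ we work with the class of \emph{$w$-restricted} Galois groups. For $w=4$ these are the solvable groups, and in general they include the groups of all equations solvable by radicals and by auxiliary equations of degree at most $w$.

Section~\ref{sec:main} contains the main results. Theorem~\ref{thm:unramified} states that if some unramified cover of $C$ has a $w$-restricted map to $\PP^1$, then $C$ depends on at most $2g+2w-5$ moduli. This is the dimension of the locus of $w$-gonal curves, so by this measure unramified covers are of no help at all. Theorem~\ref{thm:ramified} treats arbitrary covers. For very general $C$ and solvable $\pi$, it gives
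\[
2g(X)-2\ \ge\ \frac{g^2}{36}\,\deg f ,
\]
whereas the Riemann--Hurwitz formula gives only $(2g-2)\deg f$.

Two limitations should be kept in mind. First, we do not solve Zariski's problem in full: covers that are ramified enough to satisfy the inequality above are not excluded. Second, our bounds are in terms of the number of moduli, and say nothing about an individual curve defined over $\overline{\QQ}$.

The closest earlier work concerns the case $X=C$. There, Guralnick, Neubauer, Magaard and Shareshian~\cite{gn,gm,gs} proved that an indecomposable map from a very general curve of genus $g\ge4$ to $\PP^1$ has group $A_n$ or $S_n$, with $n>(g+1)/2$; see also~\cite{mv}. For $X=C$ this is more precise than our conclusion. Pirola and Schlesinger~\cite{ps}, and later Pirola, Rizzi and Schlesinger~\cite{prs}, found special curves which are not solvable by radicals but have a cover that is. The maps that a curve acquires on its unramified covers are also studied in~\cite{bt,poonen}. To our knowledge, Zariski's theorem had not been extended to all unramified covers in any genus. Our proofs reuse his count of branch points and his bound on fixed points in primitive solvable groups. The idea of bounding the genus of a curve by making it deform with a general ambient variety is due to Clemens, Ein and Voisin~\cite{clemens,ein,voisin}, and Proposition~\ref{prop:genus} is an inequality of their type for powers of a curve.

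Section~\ref{sec:applications} closes the paper with the consequences for solving by radicals, by equations of bounded degree, and by modular equations.

\section{Covers, Groups and Derivations}\label{sec:tools}

\subsection{Preliminaries}\label{subsec:prelims}

All curves are smooth, projective and connected over $\CC$, and all maps between curves are nonconstant. We write $K(X)=2g(X)-2$. Throughout, $C$ is a curve of genus $g\ge2$.

Let $\pi:X\to Y$ be a map of degree $n$, with Galois closure $Z\to Y$. We regard $\Gal(\pi)=\Gal(Z/Y)$ as a permutation group of degree $n$. Let $R_\pi$ be the ramification divisor, $r(\pi)$ its degree, and $b(\pi)$ the number of branch points. For $y\in Y$, let $o_y$ be the order of an inertia group of $Z\to Y$ over $y$, and set
\[
U(\pi)=\sum_{y\in Y}\Bigl(1-\frac1{o_y}\Bigr).
\]
Then $b(\pi)\le 2U(\pi)$, and the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:rh}
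K(X)=nK(Y)+r(\pi),\qquad K(Z)=[Z:Y]\,\bigl(K(Y)+U(\pi)\bigr).
\end{equation}
The \emph{minimal degree} $\mu(G)$ of a nontrivial permutation group $G$ is the least number of points moved by a nonidentity element. Note that $\mu(G)\ge2$.

\begin{lemma}\label{lem:index}
If $n\ge2$, then $r(\pi)\ge\mu(\Gal(\pi))\,U(\pi)$.
\end{lemma}
\begin{proof}
Put $\mu=\mu(\Gal(\pi))$. The points over $y$ correspond to the orbits of an inertia group. By Burnside's lemma there are at most $\bigl(n+(o_y-1)(n-\mu)\bigr)/o_y$ orbits. Hence $y$ contributes at least $\mu(1-1/o_y)$ to $r(\pi)$.
\end{proof}

\begin{definition}\label{def:reduced}
A pair of maps $f:X\to C$ and $\pi:X\to Y$ is \emph{reduced} if the subfields $\CC(C)$ and $\CC(Y)$ generate $\CC(X)$.
\end{definition}

For a reduced pair, distinct embeddings of $\CC(X)$ over $\CC(Y)$ remain distinct on $\CC(C)$. The Galois closure $Z$ of $\pi$ therefore has $n$ distinct maps to $C$, each of degree $[Z:Y]\deg f/n$.

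\begin{lemma}\label{lem:cs}
If $(f,\pi)$ is a reduced pair with degrees $(M,n)$, then
\[
U(\pi)\le (g+n-1)M.
\]
\end{lemma}
\begin{proof}
The Castelnuovo--Severi inequality~\cite[Theorem 3.11.3]{stichtenoth} states that $g(X)\le Mg+n\,g(Y)+(M-1)(n-1)$. By~\eqref{eq:rh}, this is equivalent to $r(\pi)\le2(g+n-1)M$. Finally, $2U(\pi)\le r(\pi)$ by Lemma~\ref{lem:index}, the case $n=1$ being trivial.
\end{proof}

\subsection{Restricted Galois Groups}\label{subsec:groups}

A \emph{section} of a group is a quotient of a subgroup.

\begin{definition}\label{def:restricted}
A finite group is \emph{$4$-restricted} if it is solvable. For $w\ge5$, it is \emph{$w$-restricted} if it has no section isomorphic to $A_{w+1}$. A map $\pi$ is $w$-restricted if $\Gal(\pi)$ is.
\end{definition}

Each of these classes is closed under sections and extensions, and contains $S_w$ and all cyclic groups. In particular, an algebraic function that can be expressed by radicals and roots of equations of degree at most $w$ has a $w$-restricted Galois group.

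A maximal chain of fields between $\CC(\PP^1)$ and $\CC(X)$ factors $\pi:X\to\PP^1$ as
\begin{equation}\label{eq:tower}
X=Y_0\to Y_1\to\cdots\to Y_k=\PP^1 .
\end{equation}
The Galois group of each step is primitive and is a section of $\Gal(\pi)$. If $\pi$ is $w$-restricted, then so is every step.

For $w\ge5$ we use the following result, which depends on the classification of finite simple groups. It is not needed for the statements about solvable groups.

\begin{theorem}[Burness--Guralnick {\cite[Corollary 2]{bg}}]\label{thm:bg}
Let $G$ be a finite primitive permutation group, and let $x\in G$ have prime order $p$. Then either $x$ fixes a proportion at most $1/\sqrt{p+1}$ of the points, or $(A_m)^e\le G\le S_m\wr S_e$ for some $m$ and $e\ge1$, where $S_m$ acts on $\ell$-element subsets and the wreath product has the product action of degree $\binom m\ell^e$.
\end{theorem}

\begin{lemma}\label{lem:mindeg}
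Let $G$ be a $w$-restricted primitive group of degree $n\ge2$. Then $\mu(G)\ge 2n/w$. Moreover, if $\mu(G)\le3$, then $n\le w$.
\end{lemma}
\begin{proof}
If $\mu(G)\le3$, then $G$ contains a transposition or a $3$-cycle. Hence $G\ge A_n$ by Jordan's theorem~\cite[Theorem 3.3A]{dm}, and so $n\le w$.

For the first assertion, suppose that $w=4$. Then $G$ is a group of affine transformations of a finite vector space. The fixed points of a nonidentity element lie in a proper affine subspace, so $\mu(G)\ge n/2$. This is Zariski's observation; see~\cite[\S2]{ps}.

Now let $w\ge5$. It suffices to consider an element $x$ of prime order. Since $1-1/\sqrt3>2/5$, we may assume that $G$ is one of the wreath-type groups in Theorem~\ref{thm:bg}, and then $m\le w$. If $x$ permutes the $e$ coordinates nontrivially, one coordinate of a fixed point is determined by another, and $x$ moves at least half of the points. Otherwise, some component of $x$ sends a letter $a$ to a letter $a'\neq a$. This component moves every subset containing exactly one of $a$ and $a'$. The proportion of such subsets is
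\[
\frac{2\ell(m-\ell)}{m(m-1)}\ge\frac2m\ge\frac2w .\qedhere
\]
\end{proof}

\subsection{Lifting Derivations}\label{subsec:derivations}

We describe first-order deformations by derivations of the ground field, as in~\cite{buium}. This has the advantage that all curves and maps deform simultaneously, with no families to construct.

Let $\DD$ be the complex vector space of all derivations $\partial:\CC\to\CC$. A \emph{lift} of $\partial$ to a curve $X$ is a derivation $D$ of $\CC(X)$ that restricts to $\partial$ on $\CC$. Lifts exist, and their value on one nonconstant function can be prescribed freely. Two lifts of $\partial$ differ by a rational vector field. A lift to $Y$ extends uniquely along any map $X\to Y$.

Let $s\in\CC(X)$ be a local parameter at $x\in X$, and let $\partial_s$ be the derivation of $\CC((s))$ that applies $\partial$ to each coefficient. Then
\begin{equation}\label{eq:local}
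Du=\partial_su+\frac{du}{ds}\,Ds\qquad\text{for all }u\in\CC(X),
\end{equation}
because both sides are derivations $\CC(X)\to\CC((s))$ which agree on $\CC(s)$. It follows that the principal part of $(Ds)\,d/ds$ at $x$ does not depend on $s$. We call it the \emph{principal part of $D$} at $x$. It vanishes exactly when $D$ preserves the local ring at $x$, in which case $D$ is \emph{regular} at $x$. Every lift is regular at all but finitely many points.

The group $H^1(X,T_X)$ is the space of finitely supported systems of principal parts of vector fields, modulo those of rational vector fields. Taking principal parts of a lift thus defines the linear \emph{Kodaira--Spencer map}
\[
\KS_X:\DD\to H^1(X,T_X).
\]
Every system of principal parts representing $\KS_X(\partial)$ comes from some lift of $\partial$.

\begin{definition}\label{def:moduli}
The \emph{number of moduli} $\delta(C)$ is the dimension of the smallest closed subvariety of $M_g$ that is defined over $\overline\QQ$ and contains $[C]$. We set
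\[
h=h(C)=\delta(C)-2g+3\le g .
\]
We call $C$ \emph{very general} if $\delta(C)=3g-3$, that is, if $h=g$.
\end{definition}

The rank of $\KS_C$ equals $\delta(C)$. Indeed, take an \'etale chart of the moduli stack over $\overline\QQ$, and a complex point $p$ of it representing $C$. Each $\partial\in\DD$ defines the tangent vector $u\mapsto\partial(u(p))$ at $p$. These vectors form a space of dimension $\operatorname{trdeg}\overline\QQ(p)=\delta(C)$, and the usual identification of the tangent space with $H^1(C,T_C)$ sends them, up to sign, to the classes $\KS_C(\partial)$. Thus
\begin{equation}\label{eq:codim}
\KS_C(\DD)\text{ has codimension }g-h\text{ in }H^1(C,T_C).
\end{equation}

The next lemma is Zariski's count of branch points in this language.

\begin{lemma}\label{lem:branch}
Let $t:X\to\PP^1$ have $b$ branch points. There is a subspace $\DD'\subset\DD$ of codimension at most $\max(b-3,0)$, each of whose elements has an everywhere regular lift to $X$. If $X$ has a map to $C$, then $b\ge\delta(C)+3$.
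\end{lemma}
\begin{proof}
Move three branch points (all of them, if $b<3$) into $\{0,1,\infty\}$, and let $\DD'$ consist of the derivations that annihilate the remaining ones. For $\partial\in\DD'$, take the lift $D$ with $Dt=0$.

Fix $x\in X$, and put $u=t-t(x)$, or $u=1/t$ if $t(x)=\infty$. If $t$ is unramified at $x$, then $u$ is a local parameter and $Du$ is constant, so $D$ is regular. If the ramification index is $e>1$, then $Du=0$. In~\eqref{eq:local}, the term $\partial_su$ has order at least $e$ and $du/ds$ has order $e-1$, so $D$ is again regular.

If $f:X\to C$ has degree $M$, then $g(X)\ge2$ and $b\ge3$. The restriction of $M^{-1}\Tr_{X/C}\circ D$ to $\CC(C)$ is an everywhere regular lift of $\partial$ to $C$. Hence $\KS_C$ vanishes on $\DD'$, and its rank is at most $b-3$.
\end{proof}

In the opposite direction, a curve with many moduli has lifts with very few poles. For very general $C$ these are the Schiffer variations.

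\begin{lemma}\label{lem:schiffer}
Let $\DD'\subset\DD$ be a subspace such that $\KS_C(\DD')$ has codimension at most $q$ in $H^1(C,T_C)$. There is a reduced divisor $E$ on $C$ of degree at most $q$ with the following property. For every $c\notin E$, some $\partial\in\DD'$ has a lift to $C$ whose poles are bounded by $E+c$ and which has a pole at $c$.
\end{lemma}
\begin{proof}
Let $\sigma_c\in H^1(C,T_C)$ be the class of a principal part with a simple pole at $c$. Under Serre duality, $\sigma_c$ is a nonzero multiple of evaluation of quadratic differentials at $c$. These classes therefore span $H^1(C,T_C)$. Choose at most $q$ points whose classes span the quotient by $\KS_C(\DD')$, and let $E$ be their sum. For $c\notin E$, we may write $\sigma_c-\sum_{e\in E}\lambda_e\sigma_e=\KS_C(\partial)$ with $\partial\in\DD'$. Some lift of $\partial$ has exactly these principal parts.
\end{proof}

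\section{Obstructions to Solving}\label{sec:main}

\subsection{A Genus Inequality}\label{subsec:inequality}

Each map from a curve $Z$ to $C$ transports the lifts of Lemma~\ref{lem:schiffer} to $Z$. Comparing different maps produces rational vector fields on $Z$, and their determinant has few poles.

\begin{prop}\label{prop:genus}
Let $\DD'$ and $q$ be as in Lemma~\ref{lem:schiffer}. Let $\varphi_1,\ldots,\varphi_\kappa:Z\to C$ be distinct maps, and put $m=\sum_i\deg\varphi_i$.
\begin{enumerate}
\item[(i)] We have $K(Z)\ge(2g-1-\kappa-q)\,m$.
\item[(ii)] Let $\psi:Z\to Y$ be a map, and suppose that every $\partial\in\DD'$ has an everywhere regular lift to $Y$. Then $r(\psi)\ge(2g-2-\kappa-q)\,m$.
\end{enumerate}
\end{prop}
\begin{proof}
We treat both parts at once, using a list of maps $\psi_0,\ldots,\psi_N$. For (i), let $N=\kappa-1$ and $\psi_0=\varphi_\kappa$. For (ii), let $N=\kappa$ and $\psi_0=\psi$. In both cases, let $\psi_i=\varphi_i$ for $1\le i\le N$.

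Take $E$ from Lemma~\ref{lem:schiffer}, and let $c_1,\ldots,c_N\notin E$ be distinct points, to be chosen below. For each $a$ we obtain $\partial_a\in\DD'$ and a lift $D_a$ to $C$, with a pole at $c_a$ and with poles bounded by $E+c_a$. Let $D_{i,a}$ be the extension of $D_a$ to $Z$ along $\psi_i$. In case (ii), let $D_{0,a}$ instead be the extension along $\psi$ of a regular lift of $\partial_a$ to $Y$.

For fixed $a$, all the $D_{i,a}$ are lifts of $\partial_a$, so their differences are rational vector fields on $Z$. Hence
\[
\Delta_j=\det\bigl(D_{i,a}-D_{0,a}\bigr)_{1\le i,a\le j}
\]
is a rational section of $T_Z^{\otimes j}$, with $\Delta_0=1$. If $s$ is a local parameter at $z\in Z$, then $\Delta_j=\det(B_j)\,(d/ds)^{\otimes j}$, where
\[
B_j=\begin{bmatrix}
1&D_{0,1}s&\cdots&D_{0,j}s\\
\vdots&\vdots&&\vdots\\
1&D_{j,1}s&\cdots&D_{j,j}s
\end{bmatrix}.
\]

We first bound the poles of the entries. Let $x$ be a local parameter at $\psi_i(z)$, and put $x_i=x\circ\psi_i$. By~\eqref{eq:local},
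\begin{equation}\label{eq:entry}
D_{i,a}s=\frac{D_{i,a}x_i-(\partial_a)_s\,x_i}{dx_i/ds}.
\end{equation}
Here $(\partial_a)_s\,x_i$ is regular, and $dx_i/ds$ is a local equation of $R_{\psi_i}$. When $\psi_i$ is one of the maps to $C$, we have $D_{i,a}x_i=(D_ax)\circ\psi_i$. The poles of every entry in row $i$ are then bounded by
\[
P_i=R_{\psi_i}+\psi_i^*(E+c_1+\cdots+c_N),
\]
and
\[
\deg P_i\le K(Z)-(2g-2-q-N)\deg\psi_i .
\]
Moreover, if $\psi_i$ is unramified at $z$, then $D_{i,a}s$ has a pole at $z$ exactly when $D_a$ has a pole at $\psi_i(z)$. In case (ii), the poles of row $0$ are bounded by $P_0=R_\psi$.

Next, we choose the points $c_a$ so that $\Delta_N\ne0$. Suppose that $c_1,\ldots,c_{j-1}$ have been chosen with $\Delta_{j-1}\ne0$. Take $z\in Z$ outside the finite set consisting of
\begin{itemize}
\item the zeros and poles of $\Delta_{j-1}$, and the ramification points of all the $\psi_i$;
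\item the points at which two of the $\varphi_i$ agree;
\item the points sent by some $\varphi_i$ into $E\cup\{c_1,\ldots,c_{j-1}\}$.
\end{itemize}
Put $c_j=\psi_j(z)$. Then exactly one entry of $B_j$ has a pole at $z$, namely $D_{j,j}s$. Its cofactor $\det B_{j-1}$ is a unit at $z$. Thus $\Delta_j$ has a pole at $z$, and in particular $\Delta_j\neq0$.

We have now produced a nonzero global section $\Delta_N$ of $T_Z^{\otimes N}(P_0+\cdots+P_N)$. Therefore $N\,K(Z)\le\sum_i\deg P_i$. In the two cases, this reads
\begin{align*}
(\kappa-1)K(Z)&\le\kappa K(Z)-(2g-1-\kappa-q)\,m,\\
\kappa K(Z)&\le r(\psi)+\kappa K(Z)-(2g-2-\kappa-q)\,m .\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:pair}
Let $f:X\to C$ and $\pi:X\to Y$ be a reduced pair with degrees $(M,n)$. For $1\le\kappa\le n$, we have
\begin{equation}\label{eq:key}
K(Y)+U(\pi)\ \ge\ \frac{\kappa\,(g-1+h-\kappa)\,M}{n}.
\end{equation}
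In addition,
\begin{equation}\label{eq:base}
K(Y)\ge(h-2n)M.
\end{equation}
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:genus}(i) to $\kappa$ of the $n$ maps from the Galois closure of $\pi$ to $C$. By~\eqref{eq:codim} we may take $\DD'=\DD$ and $q=g-h$, and then~\eqref{eq:rh} gives~\eqref{eq:key}. Taking $\kappa=n$ and using Lemma~\ref{lem:cs} gives~\eqref{eq:base}.
\end{proof}

\begin{example}\label{ex:gonality}
Let $f$ be the identity, and let $\pi:C\to\PP^1$ be simply branched of degree $n$. Then $U(\pi)=g+n-1$, and~\eqref{eq:key} with $\kappa=n$ becomes $\delta(C)\le2g+2n-5$. This is the dimension of the Hurwitz space modulo $\operatorname{PGL}_2$. For $g\ge2n-2$, equality holds for a sufficiently general $n$-gonal curve~\cite{ac}, so Proposition~\ref{prop:genus}(i) is sharp.
\end{example}

\subsection{Unramified Covers}\label{subsec:unramified}

We now show that the bound of Example~\ref{ex:gonality} survives both unramified covers and arbitrary towers of radicals.

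\begin{theorem}\label{thm:unramified}
Let $w\ge4$, and let $C$ be a curve of genus $g\ge2$. If some finite unramified cover of $C$ has a $w$-restricted map to $\PP^1$, then
\[
\delta(C)\le2g+2w-5 .
\]
\end{theorem}
\begin{proof}
The claim is that $h\le2w-2$. Suppose instead that
\begin{equation}\label{eq:assume}
g\ge h\ge2w-1.
\end{equation}

Factor the given map as in~\eqref{eq:tower}. The field $\CC(C)$ lies in $\CC(Y_0)$ but not in $\CC(Y_k)$. Let $j$ be the largest index with $\CC(C)\subset\CC(Y_j)$, and rename $X=Y_j$ and $Y=Y_{j+1}$. The map $f:X\to C$ is a subcover of an unramified cover, so it is unramified. The map $\rho:X\to Y$ has a $w$-restricted primitive group $G$. The pair $(f,\rho)$ is reduced, because $\CC(C)\not\subset\CC(Y)$ and there is no field strictly between $\CC(Y)$ and $\CC(X)$.

Write $M=\deg f$, $n=\deg\rho$ and $U=U(\rho)$. By Lemma~\ref{lem:index},
\begin{equation}\label{eq:etale}
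(2g-2)M=K(X)\ge nK(Y)+\mu(G)\,U .
\end{equation}

\emph{Case 1: $n\ge2w-1$.} Take $\kappa=2w-1$ in~\eqref{eq:key}. Since $\kappa\le h$, we obtain
\begin{equation}\label{eq:case1}
K(Y)+U\ge\frac{(2w-1)(g-1)M}{n}=\Bigl(w-\frac12\Bigr)\frac{K(X)}{n}>0 .
\end{equation}
By~\eqref{eq:etale} and Lemma~\ref{lem:mindeg}, we have $K(X)/n\ge K(Y)+2U/w$. Substituting this into~\eqref{eq:case1} yields
\[
\Bigl(1-\frac1w\Bigr)U\le-\Bigl(w-\frac32\Bigr)K(Y).
\]
If $K(Y)\ge0$, this forces $K(Y)=U=0$, contrary to~\eqref{eq:case1}. Hence $Y\cong\PP^1$, and
\[
U\le\frac{w(2w-3)}{w-1}<2w .
\]
On the other hand, Lemma~\ref{lem:branch} and~\eqref{eq:assume} give
\[
2U\ge b(\rho)\ge\delta(C)+3=2g+h\ge6w-3>4w,
\]
a contradiction.

\emph{Case 2: $n\le2w-2$.} In this case $n<h\le g$. Taking $\kappa=n$ in~\eqref{eq:key} gives $K(Y)+U\ge(g-1+h-n)M$. Let $\nu$ be an integer with $2\le\nu\le\mu(G)$, so that $\nu\le n$. From~\eqref{eq:etale} and $K(Y)\ge-2$ we get
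\begin{align}
(2g-2)M&\ge(n-\nu)K(Y)+\nu\bigl(K(Y)+U\bigr)\nonumber\\
&\ge-2(n-\nu)+\nu(g-1+h-n)M .\label{eq:case2}
\end{align}
If $\mu(G)\ge4$, we may take $\nu=4$ and find
\[
\bigl(2g-2+4(h-n)\bigr)M\le2n-8 ,
\]
which is impossible since $n<h\le g$. Thus $\mu(G)\le3$, and $n\le w$ by Lemma~\ref{lem:mindeg}. Taking $\nu=2$ in~\eqref{eq:case2} now gives $(h-n)M\le n-2$. Therefore $h\le2n-2\le2w-2$, contradicting~\eqref{eq:assume}.
\end{proof}

By Example~\ref{ex:gonality}, the bound in Theorem~\ref{thm:unramified} is attained whenever $g\ge2w-2$.

\subsection{Ramified Covers}\label{subsec:ramified}

For a ramified cover, a single primitive step need not give a contradiction. We use instead the part of the tower~\eqref{eq:tower} whose degree is comparable to $h$.

\begin{theorem}\label{thm:ramified}
Let $w\ge4$, and let $C$ be a curve of genus $g\ge2$ with $h=\delta(C)-2g+3\ge0$. If $f:X\to C$ has degree $M$ and $X$ has a $w$-restricted map to $\PP^1$, then
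\[
2g(X)-2\ \ge\ \frac{h^2}{9w}\,M .
\]
\end{theorem}
\begin{proof}
If $h\le9w$, then $h^2/(9w)\le h\le2g-2$, and the Riemann--Hurwitz formula suffices. Assume from now on that $h>9w$.

Replace $X$ by the curve whose function field is generated by $\CC(C)$ and $\CC(\PP^1)$. This does not increase $K(X)/M$, and it replaces the Galois group by a quotient. Factor the map to $\PP^1$ as in~\eqref{eq:tower}, and let $n_j$ be the degree of $X\to Y_j$. Each of these maps forms a reduced pair with $f$. Applying~\eqref{eq:base} to $Y_k=\PP^1$ shows that $n_k>h/2$.

Let $j\ge1$ be the least index with $n_j>h/3$. Write $Y'=Y_{j-1}$ and $Y=Y_j$, and consider
\[
X\xrightarrow{\ \sigma\ }Y'\xrightarrow{\ \rho\ }Y,\qquad n=\deg\sigma\le h/3,\qquad d=\deg\rho .
\]
The map $\rho$ is primitive and $w$-restricted. If $n\ge h/6$, then~\eqref{eq:base} already gives
\[
K(X)\ge nK(Y')\ge n(h-2n)M\ge h^2M/9 .
\]
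We may therefore assume that $n<h/6$. Set $\ell=\lfloor h/(3n)\rfloor$ and $\kappa=\ell n$. Then $2\le\ell<d$, and
\begin{equation}\label{eq:kappa}
\kappa\ge\frac{\ell}{\ell+1}\cdot\frac h3\ge\frac{2h}9,\qquad h-\kappa-n\ge\frac h2 .
\end{equation}
We will prove the two inequalities
\begin{align}
K(Y)+U(\rho)&\ge\frac{\ell\,(h-\kappa-n)\,M}{d},\label{eq:first}\\
\frac{K(Y')}{d}&\ge\frac{K(Y)+U(\rho)}{w}.\label{eq:second}
\end{align}
Together with~\eqref{eq:kappa}, they give the desired bound
\[
K(X)\ge nK(Y')\ge\frac{\kappa(h-\kappa-n)M}{w}\ge\frac{h^2M}{9w}.
\]

\emph{Proof of~\eqref{eq:first}.} Let $W\to Y$ be the Galois closure of $\rho$. Choose $\ell$ of the $d$ maps $W\to Y'$ over $Y$, say $\rho_1,\ldots,\rho_\ell$. Each has degree $[W:Y]/d$. There are $\kappa$ embeddings of $\CC(X)$ into an algebraic closure of $\CC(W)$ which extend one of $\rho_1^*,\ldots,\rho_\ell^*$. Let $\CC(Z)$ be generated over $\CC(W)$ by their images.

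The map $\tau:Z\to W$ is Galois. It is the compositum of the pullbacks of the Galois closure of $\sigma$ along $\rho_1,\ldots,\rho_\ell$. Its inertia groups are cyclic, so its inertia order at $v\in W$ divides the least common multiple of the inertia orders $o_1,\ldots,o_\ell$ of $\sigma$ at $\rho_1(v),\ldots,\rho_\ell(v)$. We have
\[
1-\frac1{\operatorname{lcm}(o_1,\ldots,o_\ell)}\le\sum_{i=1}^\ell\Bigl(1-\frac1{o_i}\Bigr).
\]
Summing over $v$ gives $U(\tau)\le\ell\,[W:Y]\,U(\sigma)/d$. By~\eqref{eq:rh} and Lemma~\ref{lem:cs},
\[
\frac{K(Z)}{[Z:Y]}=\frac{K(W)+U(\tau)}{[W:Y]}\le K(Y)+U(\rho)+\frac{\ell\,(g+n-1)M}{d}.
\]
Since $(f,\rho\circ\sigma)$ is reduced, our $\kappa$ embeddings define $\kappa$ distinct maps $Z\to C$, each of degree $M[Z:Y]/(nd)$. Proposition~\ref{prop:genus}(i), with $q=g-h$, gives
\[
\frac{K(Z)}{[Z:Y]}\ge\frac{\ell\,(g-1+h-\kappa)M}{d}.
\]
Comparing the last two displays proves~\eqref{eq:first}.

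\emph{Proof of~\eqref{eq:second}.} Lemmas~\ref{lem:index} and~\ref{lem:mindeg} give
\[
K(Y')/d\ge K(Y)+2U(\rho)/w .
\]
This implies~\eqref{eq:second} if $K(Y)\ge0$, and also if $K(Y)=-2$ and $U(\rho)\ge2w$. It remains to show that $b=b(\rho)\ge4w$ when $Y\cong\PP^1$.

By Lemma~\ref{lem:branch}, there is a subspace $\DD'\subset\DD$ of codimension at most $b$ whose elements have everywhere regular lifts to $Y'$. By~\eqref{eq:codim}, the codimension of $\KS_C(\DD')$ is at most $q=g-h+b$. Let $\psi:V\to Y'$ be the Galois closure of $\sigma$, so that $r(\psi)=[V:Y']\,U(\sigma)$. The curve $V$ has $n$ distinct maps to $C$, of total degree $M[V:Y']$. Proposition~\ref{prop:genus}(ii) and Lemma~\ref{lem:cs} now give
\[
(g-2-n+h-b)M\le U(\sigma)\le(g+n-1)M .
\]
Hence $b\ge h-1-2n>2h/3-1>6w-1\ge4w$, as required.
\end{proof}

\begin{remark}\label{rem:limit}
For very general $C$, the coefficient $\kappa(2g-1-\kappa)$ in~\eqref{eq:key} is at most $g(g-1)$, however many maps to $C$ are available. This is why the method gives a bound of order $g^2$ and does not reach covers with arbitrary ramification.
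\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Solving by Radicals}\label{subsec:radicals}

We return to Zariski's problem, taking $w=4$.

\begin{cor}\label{cor:zariski}
Let $C$ be a very general curve of genus $g\ge7$. Let $f:X\to C$ be a finite cover such that $X$ has a map to $\PP^1$ with solvable Galois group. Then $f$ is ramified, and
\[
b(f)\ge\frac{g^2}{36}-2g+2 .
\]
\end{cor}
\begin{proof}
For $g\ge7$ we have $\delta(C)=3g-3>2g+3$, so $f$ is ramified by Theorem~\ref{thm:unramified}. Since $K(X)\le(2g-2+b(f))\deg f$, the inequality follows from Theorem~\ref{thm:ramified} with $h=g$.
\end{proof}

The first assertion fails for every $g\le6$, already for $X=C$. The second has content for $g\ge71$.

\begin{example}\label{ex:classical}
Let $F(x,y)=0$ be a plane model of a very general curve of genus $100$. Suppose that $x(t)$ and $y(t)$ are nonconstant expressions in radicals, of any length and depth, with $F(x(t),y(t))=0$. Applying Corollary~\ref{cor:zariski} to the field $\CC(t,x,y)$ shows that $t$, viewed as an algebraic function on the curve, has at least $80$ branch points.
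\end{example}

The curve need not be general in $M_g$.

\begin{example}\label{ex:pentagonal}
For $g\ge8$, a sufficiently general pentagonal curve has $\delta(C)=2g+5$. By Theorem~\ref{thm:unramified}, none of its unramified covers is solvable by radicals. Tetragonal curves, with $2g+3$ moduli, show that this threshold cannot be lowered. For comparison, the genus $7$ curves of~\cite{ps}, which become solvable on a cover, form a family of dimension $9$.
\end{example}

\subsection{Solving by Auxiliary Equations}\label{subsec:auxiliary}

One may allow more than radicals, as in Khovanskii's solvability by $k$-radicals~\cite{khovanskii}. For a very general curve, Theorem~\ref{thm:unramified} identifies an equation that cannot be avoided.

\begin{cor}\label{cor:alternating}
Let $C$ be a very general curve of genus $g\ge9$, and put $\gamma=\lfloor(g+3)/2\rfloor$. For every finite unramified cover $X\to C$ and every map $\pi:X\to\PP^1$, the alternating group $A_\gamma$ is a section of $\Gal(\pi)$.
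\end{cor}
\begin{proof}
Take $w=\gamma-1\ge5$. Then $2w-1\le g$, so $\delta(C)=3g-3>2g+2w-5$. By Theorem~\ref{thm:unramified}, the map $\pi$ is not $w$-restricted.
\end{proof}

The integer $\gamma$ is the gonality of $C$. The curve $C$ itself has a map of degree $\gamma$ with group $S_\gamma$ (see~\cite[\S1]{mv}), so Corollary~\ref{cor:alternating} is sharp.

\begin{example}\label{ex:modular}
For a prime $p$, Dickson's list of subgroups shows that $\operatorname{PSL}_2(\FF_p)$ has no section $A_6$. Hence any tower whose steps are radicals, quintic equations, or modular equations of prime level is $5$-restricted. For $g\ge9$, no unramified cover of a very general curve of genus $g$ can be parametrized by such a tower.
\end{example}

Finally, we may ask for the largest degree that must occur when a map is computed by adjoining one root at a time. This is measured by the \emph{Galois width} $\operatorname{gw}(\pi)$ of Duff~\cite{duff}. By~\cite[Theorem 3]{duff}, it equals the least $w$ such that every composition factor of $\Gal(\pi)$ embeds in $S_w$.

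\begin{cor}\label{cor:width}
Let $C$ be a very general curve of genus $g\ge7$. The minimum of $\operatorname{gw}(\pi)$, over all finite unramified covers $X\to C$ and all maps $\pi:X\to\PP^1$, equals $\lfloor(g+3)/2\rfloor$.
\end{cor}
\begin{proof}
Put $w=\lfloor(g+1)/2\rfloor\ge4$. A group whose composition factors embed in $S_w$ is $w$-restricted, so Theorem~\ref{thm:unramified} gives $\operatorname{gw}(\pi)\ge w+1$. A map $C\to\PP^1$ with group $S_{w+1}$ attains this bound.
\end{proof}

\end{document}
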